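\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sm}{\mathsf m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{An improved lower bound for the size of the set $AA+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite set $A$ of complex numbers satisfies
$$|AA+A|\gg_\eps |A|^{\frac{31}{19}-\eps}$$
for all $\eps>0$. The largest exponent known before, for real sets, was $436/277$. The proof gives $|AB+A|\gg_\eps |A|^{1-\eps}|B|^{12/19}$ for sets of arbitrary sizes. Along the way we obtain the inequality $|AA||AA+A|\gg_\eps|A|^{3-\eps}$, which is sharp up to the $\eps$.
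\end{abstract}
\maketitle

\section{Introduction}

For finite sets $A,B\subset\C$, write
\begin{align*}
AB&:=\{ab:a\in A,\ b\in B\},\\
A/B&:=\{a/b:a\in A,\ b\in B,\ b\neq0\},\\
AB+A&:=\{ab+c:a,c\in A,\ b\in B\}.
\end{align*}
According to the sum-product principle, an expression that mixes addition and multiplication should take many values. The set $AA+A$ is one of the simplest test cases. The basic estimate for it is due to Balog \cite{Balog}.

\begin{theorem}[Balog]\label{thm:balog}
If $A$ and $B$ are finite sets of positive reals, then $|AB+A|\gg|A||B|^{1/2}$. In particular, $|AA+A|\gg|A|^{3/2}$.
\end{theorem}

The exponent $3/2$ was first exceeded by Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS}, who obtained $\frac32+2^{-222}$ for sets of positive reals. Up to logarithmic factors, Roche-Newton and Warren \cite{RW} raised this to $\frac32+\frac1{194}$, and Stevens and Warren \cite{SW} to $\frac32+\frac3{170}$. The present records are due to Yao Zhi \cite{Yao}.

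\begin{theorem}[Yao Zhi]\label{thm:yao}
Let $A,B\subset\mathbb R$ be finite, with $|A|=|B|\ge2$. Up to logarithmic factors,
$$|AA+A|\gg|A|^{\frac{436}{277}},\qquad |A/A+A|\gg|A|^{\frac{74}{47}},\qquad |AB+A|\gg|A|^{\frac{11}7}.$$
\end{theorem}

All three exponents are below $1.575$. In the other direction, Balog conjectured that $|AA+A|\ge|A|^2$ for sets of positive reals. This holds for sets of positive integers, but a construction with $|AA+A|=o(|A|^2)$ was given in \cite{RRSS}. Recently Roche-Newton, Schildkraut and Warren \cite{RSW}, adapting the disproof of the real sum-product conjecture in \cite{BSSZ}, found arbitrarily large real sets with $|AA+A|\le|A|^{2-c}$ for an absolute constant $c>0$.

Our main result replaces each exponent in Theorem \ref{thm:yao} by $31/19=1.6315\ldots$, up to an $\eps$. It holds over $\C$ and for sets of any relative size.

\begin{theorem}\label{thm:main}
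Let $\eps>0$, and let $A,B\subset\C$ be finite non-empty sets with $A\neq\{0\}$. Then
$$|AB+A|\gg_\eps|A|^{1-\eps}|B|^{\frac{12}{19}}.$$
In particular,
$$|AA+A|\gg_\eps|A|^{\frac32+\frac5{38}-\eps}.$$
\end{theorem}

The second result shows that multiplicative structure in $A$ makes $AB+A$ large. For $A\subset\C^*:=\C\setminus\{0\}$ and $\la\in\C^*$, put
$$A_\la:=\{a\in A:\la a\in A\}.$$
Let $r_1\ge r_2\ge\cdots$ be the numbers $|A_\la|$ in non-increasing order, so that $r_j=0$ for $j>|A/A|$. The \emph{multiplicative energy} $E_*(A,B)$ is the number of solutions to $ab=a'b'$ with $a,a'\in A$ and $b,b'\in B$.

\begin{theorem}\label{thm:ratios}
Let $\eps>0$, and let $A,B\subset\C^*$ be finite and non-empty. Then
$$jr_j\ll_\eps|AB+A|^{1+\eps}\qquad(1\le j\le|B|).$$
Consequently $E_*(A,B)\ll_\eps|B||AB+A|^{1+\eps}$ and
$$|AA||AA+A|\gg_\eps|A|^{3-\eps}.$$
\end{theorem}

A geometric progression $A=B$ shows that all three bounds are sharp, apart from the $\eps$. We do not know the optimal exponent in Theorem \ref{thm:main}; see Section \ref{sec:remarks}.

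\subsection{Notation and preliminary results}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$ for a constant $C$. Subscripts indicate parameters on which $C$ may depend. Logarithms are natural, and $\log^+x=\max\{0,\log x\}$.

We use the Szemer\'edi--Trotter Theorem over $\C$, proved by T\'oth \cite{Toth} and Zahl \cite{Zahl}.

\begin{theorem}\label{thm:ST}
Any $p$ points and $l$ complex lines in $\C^2$ have $O((pl)^{2/3}+p+l)$ incidences.
\end{theorem}

The next lemma collects three standard consequences.

\begin{lemma}\label{lem:ST}
Let $X\subset A\subset\C^*$ and $Y,T\subset\C$ be finite and non-empty.
\begin{enumerate}
\item[(a)] Let $N>0$. There are $O(|X|^2|A|^4/N^3)$ numbers $t\in\C$ such that $c+at\in A$ for at least $N$ pairs $(a,c)\in X\times A$.
\item[(b)] The equation
$$\frac{y_1-y_2}{y_1-y_3}=\frac{y_1'-y_2'}{y_1'-y_3'}$$
has $O(|Y|^4\log(2|Y|))$ solutions in $Y$ in which each of the two triples consists of distinct elements.
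\item[(c)] A finite set $\cL$ of non-vertical lines has $O(|T|^{4/3}|\cL|^{2/3}+|\cL|)$ incidences with $T\times T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q$ be the number of such $t$. We may assume that $N\le|X||A|$. Counting all solutions gives $qN\le|X||A|^2$, which suffices if $N\le C|A|$. Otherwise apply Theorem \ref{thm:ST} to $X\times A$ and the $q|A|$ lines with slope $t$ and intercept $c$:
$$qN\ll(|X||A|^2q)^{2/3}+|X||A|+q|A|.$$
For a large enough constant $C$ the last term is absorbed. Hence $q\ll|X|^2|A|^4/N^3+|X||A|/N$, and the first of these terms dominates.

(b) A solution is a triple of distinct collinear points $(y_i,y_i')$ in $Y\times Y$. For $2\le j\le|Y|$, there are $O(|Y|^4/j^3)$ lines containing at least $j$ points of this grid. Sum over dyadic $j$.

(c) This follows from Theorem \ref{thm:ST} when $|\cL|\ge|T|$, and from the trivial bound $|\cL||T|$ otherwise.
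\end{proof}

We also need an observation of Solymosi \cite{Sol}.

\begin{lemma}\label{lem:discs}
Let $B\subset\C$ be finite, with $|B|\ge2$. For $b\in B$, let $b^+$ be a nearest point of $B\setminus\{b\}$ to $b$. Then each point of $\C$ lies in at most seven of the discs $\{w:|w-b|\le|b^+-b|\}$.
\end{lemma}

\begin{proof}
Suppose that $w$ lies in the discs of two distinct points $b,b'\neq w$. Then $|b-b'|\ge\max\{|w-b|,|w-b'|\}$, so $b$ and $b'$ subtend an angle of at least $\pi/3$ at $w$. Thus at most six centres differ from $w$.
\end{proof}

The last tool is arithmetic. It says that among $|Y|$ translates of a set $Y$, at least one has essentially no multiplicative structure.

\begin{theorem}\label{thm:shift}
Let $0<\theta<1$. Let $Y,S\subset\C$ be disjoint finite sets with $|Y|=|S|\ge1$. For each $s\in S$, let $X_s\subset\C^*$ be finite and non-empty. Then some $s\in S$ satisfies
$$|X_s(Y-s)|\gg_\theta(|X_s||Y|)^\theta.$$
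\end{theorem}

For real sets and $X_s=Y-s$, such a bound was conjectured by Fang, He and Zhu \cite{FHZ}. They obtained the exponent $5/3$ in place of $2\theta$, and showed that $|Y|^\alpha$ shifts do not suffice if $\alpha<1$. We need the sets $X_s$ to be arbitrary, and we give a complete proof in Section \ref{sec:shift}.

That proof passes to a number field, takes an extremal configuration, and uses the product formula to show that certain fibres are equidistributed at all places. This strategy is modelled on OpenAI's proof of the weak pinned distance conjecture \cite{OpenAI}, although no result of that paper is used. The way we exploit a minimal configuration goes back to Petridis \cite{Pet}.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Write $Z=AB+A$, and let $b^+$ be the nearest neighbour of $b$ in $B$. For most triples $(a,b,c)$, the points $ab+c$ and $ab^++c$ are close to each other among the elements of $Z$. As a result, the pair $(ab+c,ab^++c)$ lies in a set of size $O(|Z|^2/|B|)$. This use of neighbours comes from \cite{Sol}; see also \cite{RSSS}.

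If $Z$ is small, then many triples give the same pair. A coincidence between $(a,b,c)$ and $(a',b',c')$ takes the form
$$a'=\la a,\qquad c'=c+ta,$$
where $\la$ and $t$ depend only on $b$ and $b'$. Equations of this type define the energy of $A\times A$ in the affine group, which was studied in \cite{RS} and applied to $AA+A$ in \cite{RW}. By Lemma \ref{lem:ST}(a), the values of $t$ that account for most coincidences lie in a small set $T$.

Next we count triangles, following an idea of Schoen and Shkredov \cite{SS} that was developed further in \cite{MRSS}. Three elements of $B$ give a relation $t_1=t+\la t_2$ between the corresponding parameters. Hence there are many incidences between $T\times T$ and a family of lines whose slopes $\la$ are popular ratios of $A$. A further application of Theorem \ref{thm:ST} shows that there must be many popular ratios.

On the other hand, $Z$ contains $A_\la(B+\la)$ for every $\la$. By Theorem \ref{thm:shift}, many popular ratios therefore force $Z$ to be large. Comparing the two conclusions gives the exponent $12/19$.

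\section{Proof of main theorem}\label{sec:main}

\subsection{An upper bound for the number of popular ratios}

We first deduce Theorem \ref{thm:ratios} from Theorem \ref{thm:shift}.

\begin{proof}[Proof of Theorem \ref{thm:ratios}]
Put $Z=AB+A$, and note that $|Z|\ge\max\{|A|,|B|\}$. The case $j=1$ is then trivial, so let $2\le j\le|B|$ and $r_j>0$.

Choose a set $S$ of $\lfloor j/2\rfloor$ numbers $s$ with $|A_{-s}|\ge r_j$, and a set $Y\subset B\setminus S$ of the same size. If $a\in A_{-s}$ and $y\in Y$, then $a(y-s)=ay+(-s)a\in Z$. Theorem \ref{thm:shift}, with $X_s=A_{-s}$ and $\theta=1/(1+\eps)$, gives $jr_j\ll_\eps|Z|^{1+\eps}$.

Summing over $j$, and adjusting $\eps$, we get
\begin{equation}\label{R}
R:=r_1+\dots+r_{|B|}\ll_\eps|Z|^{1+\eps}.
\end{equation}
For each fixed $b\in B$,
\begin{equation}\label{row}
|\{(a,a',b')\in A\times A\times B:ab=a'b'\}|=\sum_{b'\in B}|A_{b/b'}|\le R.
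\end{equation}
Thus $E_*(A,B)\le|B|R$. The last assertion follows from the Cauchy--Schwarz bound $|AA|\ge|A|^4/E_*(A,A)$ and the trivial bound $|AA+A|\le|A|^3$.
\end{proof}

\subsection{Some initial reductions}

We now turn to Theorem \ref{thm:main}. The case $B=\{0\}$ is trivial. Otherwise, deleting $0$ changes $|A|$ and $|B|$ by at most a factor of two, so we assume that $A,B\subset\C^*$. Put
$$n=|A|,\qquad m=|B|,\qquad Z=AB+A,\qquad K=\frac{|Z|}n,\qquad k=\frac{m^2}{K^2}.$$
Since $|Z|\ge\max\{n,m\}$, we may assume that $n^\eps\le m\le n^3$ and that $m$ is large in terms of $\eps$. We may also assume that
\begin{equation}\label{small}
K\le m^{12/19},\qquad\text{and so}\qquad k\ge m^{14/19}.
\end{equation}

In this section, $X\lessapprox Y$ means that $X\ll_{\eps,\eta}m^\eta Y$ for every $\eta>0$. In particular $\log n\lessapprox1$. It suffices to prove that $K\gtrapprox m^{12/19}$. By Theorem \ref{thm:ratios} and \eqref{R},
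\begin{equation}\label{Rr}
R\lessapprox nK,\qquad r_m\lessapprox\frac{nK}m.
\end{equation}

\subsection{Nearest neighbours and dyadic pigeonholing}

With $b^+$ as in Lemma \ref{lem:discs}, define
$$d_b=b^+-b,\qquad y_b=b/d_b.$$
Note that $d_b$ and $y_b$ together determine $b$. To a triple $(a,b,c)\in A\times B\times A$ we attach the pair
$$(z,z^+)=(ab+c,\ ab^++c)\in Z\times Z.$$
Call the triple \emph{good} if
\begin{enumerate}
\item[(i)] at most $28|Z|/m$ points $w\in Z$ satisfy $|w-z|\le|z^+-z|$, and
\item[(ii)] $ab$ has at most $4R/n$ representations as a product from $A\times B$.
\end{enumerate}
For each $z$, at most $28|Z|/m$ points $z^+\in Z$ satisfy (i), as one sees by considering the farthest of them. So the good triples give at most $28|Z|^2/m$ different pairs.

Fix $(a,c)$. The discs in (i) are the images of the discs in Lemma \ref{lem:discs} under the map $w\mapsto aw+c$. Counted with multiplicity, they contain at most $7|Z|$ points of $Z$, so (i) fails for at most $m/4$ values of $b$. It follows that, for at least half of the $b\in B$, condition (i) holds for at least $n^2/2$ pairs $(a,c)$. By \eqref{row}, for each $b$ condition (ii) fails for at most $n/4$ values of $a$. Therefore at least $m/2$ elements $b$ belong to at least $n^2/4$ good triples each.

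Group these elements by the value of $y_b$, and pigeonhole dyadically on the size of the group. We obtain a subset $B_1$ of them and a number $D\ge1$ with the following properties. First, $|B_1|\gtrapprox m$. Second, each element of
$$Y:=\{y_b:b\in B_1\}$$
equals $y_b$ for between $D$ and $2D$ elements $b\in B_1$. Put $\Delta=\min\{2D,4R/n\}$. Then, by \eqref{small} and \eqref{Rr},
\begin{equation}\label{Delta}
D|Y|\le m,\qquad\Delta|Y|\le2m,\qquad\Delta\lessapprox m^{12/19}.
\end{equation}

\subsection{Counting coincidences}

For $b,b'\in B_1$, let $M(b,b')$ be the number of pairs of good triples $(a,b,c)$ and $(a',b',c')$ that give the same pair $(z,z^+)$. By the Cauchy--Schwarz inequality, every $B'\subset B_1$ satisfies
\begin{equation}\label{CS}
\sum_{b,b'\in B'}M(b,b')\ge\frac{(n^2|B'|/4)^2}{28|Z|^2/m}\gg\frac{n^2k}m|B'|^2.
\end{equation}

For $b\in B_1$ and $y\in Y$, put
$$t(b,y)=d_b(y_b-y)=b-yd_b.$$
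Two triples give the same pair precisely when $ad_b=a'd_{b'}$ and $ab+c=a'b'+c'$. Equivalently,
\begin{equation}\label{coincide}
a'=\la a\quad\text{and}\quad c'=c+at,\qquad\text{where }\la=d_b/d_{b'},\quad t=t(b,y_{b'}).
\end{equation}
Define
$$N(t)=|\{(a,c)\in A\times A:c+at\in A\}|,\qquad N(\la,t)=|\{(a,c)\in A_\la\times A:c+at\in A\}|.$$
By \eqref{coincide},
\begin{equation}\label{MN}
M(b,b')\le N\bigl(d_b/d_{b'},\,t(b,y_{b'})\bigr).
\end{equation}

Now fix $(a,b,c)$ and the value $y=y_{b'}$. Then the product $a'b'=ad_by$ is fixed. By (ii) and the definition of $D$, there are at most $\Delta$ possibilities for $b'$, and each determines $a'$ and $c'$. Hence
\begin{equation}\label{class}
\sum_{b'\in B_1:\,y_{b'}=y}M(b,b')\le\Delta N(t(b,y))\le\Delta n^2.
\end{equation}

\subsection{The popular values of $t$}

Combining \eqref{class} with \eqref{CS} for $B'=B_1$ gives
$$\Delta\sum_{b\in B_1}\sum_{y\in Y}N(t(b,y))\gtrapprox n^2mk.$$
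The terms with $y=y_b$ contribute at most $\Delta n^2m$. This is negligible, since $\Delta/k\lessapprox m^{-2/19}$.

By dyadic pigeonholing there is therefore a number $1\le N_0\le n^2$ with the following property. Let
$$T=\{t\neq0:N(t)\ge N_0\},$$
and let $P=\delta|B_1||Y|$ be the number of pairs $(b,y)\in B_1\times Y$ with $t(b,y)\in T$. Then
\begin{equation}\label{P}
\Delta N_0P\gtrapprox n^2mk.
\end{equation}
Lemma \ref{lem:ST}(a), together with \eqref{P} and \eqref{Delta}, yields
\begin{equation}\label{T}
|T|\ll\frac{n^6}{N_0^3}\lessapprox\left(\frac{\delta\Delta|Y|}k\right)^3\ll\left(\frac{\delta m}k\right)^3.
\end{equation}

We need to know that the density $\delta$ is not too small. The number $P$ counts incidences between the points $(d_b,b)$, for $b\in B_1$, and the lines with slope in $Y$ and intercept in $T$. By Theorem \ref{thm:ST},
$$P\ll(m|Y||T|)^{2/3}+m+|Y||T|.$$
The second term is negligible, because \eqref{P} gives $P\gtrapprox mk/\Delta\gtrapprox m^{21/19}$. So is the third, because \eqref{T} and \eqref{small} give $|T|\lessapprox\delta m^{15/19}$. Thus
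$$\delta^3m|Y|\lessapprox|T|^2\lessapprox\frac{\delta^6\Delta^6|Y|^6}{k^6}.$$
Using $\Delta|Y|\le2m$, we obtain $\delta^3\gtrapprox k^6/(m^4\Delta)\gtrapprox m^{-4/19}$, that is,
\begin{equation}\label{delta}
\delta\gtrapprox m^{-4/57}.
\end{equation}

\subsection{Counting triangles}

For $y\in Y$, let $B(y)=\{b\in B_1:t(b,y)\in T\}$. Then $\sum_y|B(y)|=P$. Applying \eqref{CS} to each $B(y)$ gives
\begin{equation}\label{tri}
\sum_{y\in Y}\ \sum_{b_1,b_2\in B(y)}M(b_1,b_2)\gg\frac{n^2k}m\sum_{y\in Y}|B(y)|^2\ge\frac{n^2kP^2}{m|Y|}\gtrapprox n^2k\delta P.
\end{equation}

By \eqref{class}, the terms with $y_{b_1}=y_{b_2}$ contribute at most $\Delta n^2P$. This is negligible, since $\Delta/(k\delta)\lessapprox m^{-2/57}$ by \eqref{delta}. The first inequality in \eqref{tri} also allows us to discard the terms with $M(b_1,b_2)<c_1n^2k/m$, for a small absolute constant $c_1>0$.

Pigeonholing dyadically once more, we find a number
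\begin{equation}\label{N1}
N_1\gg n^2k/m
\end{equation}
and a set $\mathcal Q$ of triples $(b_1,b_2,y)$, each satisfying
$$b_1,b_2\in B(y),\qquad y_{b_1}\neq y_{b_2},\qquad M(b_1,b_2)\ge N_1,$$
such that
\begin{equation}\label{Q}
|\mathcal Q|N_1\gtrapprox n^2km\delta^2|Y|.
\end{equation}
As $0\notin T$, the three numbers $y_{b_1},y_{b_2},y$ are distinct.

To each triple in $\mathcal Q$ attach the quadruple
$$\la=d_{b_1}/d_{b_2},\qquad t=t(b_1,y_{b_2}),\qquad t_1=t(b_1,y),\qquad t_2=t(b_2,y).$$
Then $t_1,t_2\in T$ and
$$t_1=t+\la t_2.$$
So the quadruple is an incidence between the point $(t_2,t_1)\in T\times T$ and the line with slope $\la$ and intercept $t$. Let $\cL$ be the set of lines that arise in this way, and let $I$ be the number of distinct quadruples.

Suppose that $(b_1,b_2,y)$ and $(b_1',b_2',y')$ give the same quadruple. Then
$$\frac{y_{b_1}-y_{b_2}}{y_{b_1}-y}=\frac t{t_1}=\frac{y_{b_1'}-y_{b_2'}}{y_{b_1'}-y'}.$$
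By Lemma \ref{lem:ST}(b), there are $O(|Y|^4\log m)$ choices for these six elements of $Y$. There are then at most $(2D)^2$ choices for $b_1$ and $b_2$. These fix $t$ and $\la$, hence $d_{b_1'}$ and $d_{b_2'}$, and hence $b_1'$ and $b_2'$. So the number of such pairs of triples is $\lessapprox D^2|Y|^4\le m^2|Y|^2$. By the Cauchy--Schwarz inequality and \eqref{Q},
\begin{equation}\label{Ilow}
I\gtrapprox\frac{|\mathcal Q|^2}{m^2|Y|^2}\gtrapprox\frac{\delta^4n^4k^2}{N_1^2}.
\end{equation}

\subsection{Bounding the number of lines and concluding the proof}

By \eqref{MN}, every line of $\cL$ satisfies $N(\la,t)\ge N_1$. Since $N(\la,t)\le n|A_\la|$, the bound \eqref{N1} gives $|A_\la|\gg nk/m$. By \eqref{small} and \eqref{Rr}, this exceeds $r_m$. So $\la$ is one of the $m$ most popular ratios of $A$.

Apply Lemma \ref{lem:ST}(a) with $X=A_\la$ for each such $\la$. Using $r_j\le n$ and \eqref{Rr}, we get
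\begin{equation}\label{L}
|\cL|\ll\frac{n^4}{N_1^3}\sum_{j\le m}r_j^2\le\frac{n^5R}{N_1^3}\lessapprox\frac{n^6K}{N_1^3}.
\end{equation}

Lemma \ref{lem:ST}(c) says that $I\ll|T|^{4/3}|\cL|^{2/3}+|\cL|$. Insert \eqref{T}, \eqref{Ilow} and \eqref{L}, multiply by $N_1^2/n^4$, and use \eqref{N1} in the last term. The result is
$$\delta^4k^2\lessapprox\frac{\delta^4m^4K^{2/3}}{k^4}+\frac{mK}k.$$
The last term is negligible: by \eqref{small} and \eqref{delta} we have $\delta^4k^3\gtrapprox m^{110/57}$, whereas $mK\le m^{93/57}$. Therefore
\begin{equation}\label{final}
k^6\lessapprox m^4K^{2/3}.
\end{equation}
Substituting $k=m^2/K^2$ gives $m^8\lessapprox K^{38/3}$, that is, $K\gtrapprox m^{12/19}$. This proves Theorem \ref{thm:main}. \qed

\section{Remarks on signs and on the exponent}\label{sec:remarks}

The argument in \cite{RRSS} adds vectors in the positive quadrant, and so depends on the signs of the elements. No such restriction arises here. Taking $B=\la^{-1}A$ or $B=\la^{-1}\{1/a:a\in A\setminus\{0\}\}$ in Theorem \ref{thm:main} shows that
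$$|AA+\la A|,\ |A/A+\la A|\gg_\eps|A|^{\frac{31}{19}-\eps},$$
uniformly for $\la\in\C^*$ and finite $A\subset\C$ with $|A|\ge2$. In particular the bound holds for $AA+A$ and $AA-A$ simultaneously.

We have not determined the true exponent for $AA+A$. By Theorem \ref{thm:main} and \cite{RSW}, it lies between $31/19$ and $2-c$, over both $\mathbb R$ and $\C$. The factor $K^{2/3}$ in \eqref{final} is the cost of the popular ratios of $A$. Without it the argument would give the exponent $5/3$, but we have not been able to remove it.

\section{Proof of Theorem \ref{thm:shift}}\label{sec:shift}

The notation in this section is independent of Section \ref{sec:main}, and all implied constants depend only on $\theta$. Suppose that
\begin{equation}\label{counter}
|X_s(Y-s)|\le M^{-1}(|X_s||Y|)^\theta\qquad\text{for all }s\in S.
\end{equation}
We derive a contradiction when $M$ is large in terms of $\theta$.

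\subsection{Passing to a number field}

Consider the $\Q$-algebra generated by the elements of $Y$, $S$ and the sets $X_s$, together with the inverses of all non-zero numbers among these elements and their differences. Its quotient by a maximal ideal is a number field $K$. The quotient map preserves distinctness and non-vanishing of the given elements, and it cannot increase $|X_s(Y-s)|$. So we may assume that all the sets lie in $K$.

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, and put $\omega_v=[K_v:\Q_v]/[K:\Q]$. Let $\ell_v=\log2$ if $v$ is infinite, and $\ell_v=0$ otherwise. We use the following standard facts \cite[Chapter 1]{BG}. We have $\sum_{v\mid\infty}\omega_v=1$, and the product formula
$$\sum_v\omega_v\log|x|_v=0$$
holds for $x\in K^*$. The height $h(x)=\sum_v\omega_v\log^+|x|_v$ satisfies
$$h(xy)\le h(x)+h(y),\qquad h(x\pm y)\le h(x)+h(y)+\log2.$$
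For $x\ne0$ we also have $h(1/x)=h(x)$ and $\sum_v\omega_v\bigl|\log|x|_v\bigr|=2h(x)$.

\subsection{A minimal configuration}

Consider all choices of non-empty subsets $Y'\subset Y$, $S'\subset S$ and $X_s'\subset X_s$ (for $s\in S'$) with $|Y'|=|S'|$. Take one that minimises the geometric mean, over $s\in S'$, of
$$\frac{|X_s'(Y'-s)|}{(|X_s'||Y'|)^\theta}.$$
Rename these sets $Y$, $S$ and $X_s$. Put
$$n=|Y|=|S|,\qquad Z_s=X_s(Y-s),\qquad\rho_s=\frac{|Z_s|}{(n|X_s|)^\theta},$$
and let $\rho$ be the geometric mean of the $\rho_s$. By \eqref{counter}, $\rho\le1/M$. Since $\rho_s\ge n^{-\theta}$, we have $n\ge M$.

By minimality, every further choice of subsets with $|Y'|=|S'|$ has geometric mean at least $\rho$. The same holds when $|Y'|\le|S'|$, by averaging logarithms over the $|Y'|$-element subsets of $S'$. Deleting $s$ and one element of $Y$ shows that
\begin{equation}\label{rhos}
\rho_s\le\left(\frac n{n-1}\right)^{\theta(n-1)}\rho\le e\rho\le\frac eM\qquad(s\in S).
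\end{equation}

Let $\mu$ and $\nu$ be the uniform probability measures on $Y$ and $S$. Under an expectation, $y$ and $y'$ have law $\mu$ and $s$ has law $\nu$, independently. For $Y'\subset Y$, let $w_s(Y')$ be the largest number such that
\begin{equation}\label{wdef}
\frac{|X'(Y'-s)|}{|Z_s|}\ge w_s(Y')\left(\frac{|X'|}{|X_s|}\right)^\theta\qquad\text{for all }X'\subset X_s.
\end{equation}
It lies in $[0,1]$ and is non-decreasing in $Y'$.

\begin{lemma}\label{lem:w}
For all $Y'\subset Y$ and $S'\subset S$,
\begin{align}
\E_s\,w_s(Y')&\ge\mu(Y')^\theta,\label{w1}\\
\E_s\,1_{S'}(s)w_s(Y')&\ge e^{-1}\nu(S')\min\{\mu(Y'),\nu(S')\}^\theta.\label{w2}
\end{align}
In particular, $w_s(Y)=1$ for every $s$.
\end{lemma}

\begin{proof}
We may assume that $Y'$ and $S'$ are non-empty. Suppose first that $|Y'|\le|S'|$. For each $s\in S'$, take a non-empty $X_s'$ giving equality in \eqref{wdef}. By minimality, the geometric mean over $S'$ of $\rho_sw_s(Y')\mu(Y')^{-\theta}$ is at least $\rho$.

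When $S'=S$, the inequality between the arithmetic and geometric means gives \eqref{w1}. For general $S'$, it gives \eqref{w2} after using $\rho_s\le e\rho$. If $|Y'|>|S'|$, replace $Y'$ by a subset of size $|S'|$.
\end{proof}

\subsection{Normalising the heights}

Put
$$\sigma=\E\,h\left(\frac{y-s}{y'-s}\right).$$
Applying one affine bijection of $K$ to both $Y$ and $S$ does not change $\sigma$, $\rho_s$ or $w_s$.

\begin{lemma}\label{lem:H}
After such a change of variable,
$$H:=1+\E\,h(y)+\E\,h(s)\ll\sigma.$$
\end{lemma}

\begin{proof}
By averaging, there are distinct $y_0,y_1\in Y$ with
$$\E_s\,h\left(\frac{y_1-s}{y_0-s}\right)+\E_{y,s}\,h\left(\frac{y-s}{y_0-s}\right)\le3\sigma.$$
Move them to $0$ and $1$. Then $\E\,h(1-1/s)+\E\,h(1-y/s)\le3\sigma$, and so $H\ll1+\sigma$.

It remains to show that $\sigma\gg1$. We use a standard argument about points of small height on a line; compare \cite{BZ}. Take any distinct $y_0,y_1,y_2\in Y$ and distinct $s,s'\in S$. For $i=1,2$, put
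$$\xi_i=\frac{y_i-s}{y_0-s},\qquad\xi_i'=\frac{y_i-s'}{y_0-s'}.$$
Then $(\xi_1-1)(\xi_2'-1)$ and $(\xi_2-1)(\xi_1'-1)$ have a common value $\Pi\ne0$. Also $\xi_1/\xi_1'\neq\xi_2/\xi_2'$. Hence
$$\Theta:=(\xi_1^{-1}-1)(\xi_2'^{-1}-1)-(\xi_2^{-1}-1)(\xi_1'^{-1}-1)=\Pi\left(\frac1{\xi_1\xi_2'}-\frac1{\xi_2\xi_1'}\right)\neq0.$$

Let $\beta_v$ be the sum of $\bigl|\log|\xi|_v\bigr|$ over the four numbers $\xi=\xi_i,\xi_i'$, and put $\beta=\sum_v\omega_v\beta_v$. At a finite place, $|\Theta|_v\le e^{\beta_v}$. At an infinite place, the expression defining $\Theta$ vanishes if every $\xi^{-1}$ is replaced by the complex conjugate $\bar\xi$. Since $|\xi^{-1}-\bar\xi|\le2\beta_ve^{\beta_v}$, it follows that $|\Theta|_v\le16\beta_ve^{2\beta_v}$.

The product formula and the concavity of the logarithm now give $0\le2\beta+\log(16\beta)$, so $\beta\ge1/20$. The average of $\beta$ over all choices of the five points is $8\sigma n/(n-1)$. Thus $\sigma\gg1$.
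\end{proof}

\subsection{Controlling the sets $X_s$ at every place}

For a quantity $f$ depending on $s$ and $v$, write
$$\langle f\rangle=\E_s\sum_v\omega_vf.$$
Given $s$ and $v$, let $U$ and $V$ be the values of $\log|\cdot|_v$ at uniformly random elements of $X_s$ and $Z_s$ respectively. Let $u$ be a median of $U$. By the product formula, $\langle\E U\rangle=\langle\E V\rangle=0$.

\begin{lemma}\label{lem:spread}
We have
\begin{equation}\label{spread}
\langle\E|U-u|\rangle+\langle\E|V-u|\rangle\ll H
\end{equation}
and
\begin{equation}\label{poles}
\sum_v\omega_v\int_0^\infty\mu(\log|y|_v>\tau)^\theta\,d\tau\ll H.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and $v$. For $\tau\ge0$, let $Y_\tau=\{y\in Y:\log^+|y|_v\le\tau\}$. By Lemma \ref{lem:w}, $\tau\mapsto w_s(Y_\tau)$ is the distribution function of a random variable $W\ge0$. By \eqref{w1},
$$\langle\E W\rangle\le\sum_v\omega_v\int_0^\infty(1-\mu(Y_\tau))\,d\tau=\E\,h(y)\le H.$$
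Put $g=\log^+|s|_v+\ell_v$, so that $\langle g\rangle\ll H$. For $y\in Y_\tau$ we have $\log|y-s|_v\le\tau+g$. Hence \eqref{wdef} gives
$$\PP(V\le t+\tau+g)\ge\PP(U\le t)^\theta\,\PP(W\le\tau)\qquad(t\in\mathbb R,\ \tau\ge0).$$

Let $\kappa=(1-\theta)/2$ and $p=(1-\kappa)/\theta>1$. Write $Q_U(q)=\min\{t:\PP(U\le t)\ge q\}$, and define $Q_V$ and $Q_W$ likewise. Since $p\theta+\kappa=1$,
\begin{equation}\label{quant}
Q_V(q)\le Q_U(q^p)+Q_W(q^\kappa)+g\qquad(0<q<1).
\end{equation}
We integrate this over $q$. A change of variable gives $\int_0^1Q_W(q^\kappa)\,dq\le\kappa^{-1}\E W$. If $F$ is the distribution function of $U$, then
$$\E U-\int_0^1Q_U(q^p)\,dq=\int_{\mathbb R}(F^{1/p}-F)\,dt\gg\int_{\mathbb R}\min\{F,1-F\}\,dt=\E|U-u|,$$
where we used the concavity of $x^{1/p}-x$. Therefore
$$\E|U-u|\ll\E U-\E V+\kappa^{-1}\E W+g,$$
and so $\langle\E|U-u|\rangle\ll H$.

Since $Q_U(q^p)\le Q_U(q)$, inequality \eqref{quant} also gives
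$$\E(V-u)_+\le\E|U-u|+\kappa^{-1}\E W+g.$$
Moreover $\langle\E(V-u)\rangle=\langle\E(U-u)\rangle=O(H)$. As $|x|=2x_+-x$, this proves \eqref{spread}.

For \eqref{poles}, let $Y'=Y\setminus Y_\tau$. If $\log|s|_v+\ell_v\le\tau$, then $\log|y-s|_v>\tau-\ell_v$ for all $y\in Y'$. For such $s$, apply \eqref{wdef} to $X'=\{x\in X_s:\log|x|_v\ge u\}$. This gives $w_s(Y')\le2\PP(V-u+\ell_v>\tau)$. For the other $s$, use $w_s(Y')\le1$. By \eqref{w1},
$$\mu(Y')^\theta\le2\,\E_s\PP(V-u+\ell_v>\tau)+\nu(\log|s|_v+\ell_v>\tau).$$
Integrate over $\tau>0$, sum over $v$ with the weights $\omega_v$, and use \eqref{spread}.
\end{proof}

\subsection{A measure on discs}

For each place $v$ we define a measure $\sm_v$ on closed discs $D$. The radius $r$ is regarded as part of the data of $D$.

If $v$ is finite, the discs $\{x:|x-\xi|_v\le r\}$ of a given radius partition $K$. We take counting measure on this partition, integrated against $dr/r$. If $v$ is infinite, we embed $K$ in $\C$ by $v$ and use discs in $\C$, with $d\sm_v=d\xi\,dr/(\pi r^3)$. Here $d\xi$ is area measure on the centre. Let $\sm=\sum_v\omega_v\sm_v$, a measure on the disjoint union of these spaces.

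In both cases, the discs of radius in $[r,r+dr]$ that contain $x$ and $x'$ have measure
\begin{equation}\label{phi}
\phi_v(|x-x'|_v/r)\,\frac{dr}r.
\end{equation}
For finite $v$, the function $\phi_v$ is the indicator of $[0,1]$. For infinite $v$, $\pi\phi_v(t)$ is the area common to two unit discs whose centres are at distance $t$. Always $\phi_v(0)=1$, $1-t\le\phi_v(t)\le1$, and $\phi_v(t)=0$ for $t>e^{\ell_v}$.

Put $\chi(D)=1$ if $r>1$ and $0\in D$, and $\chi(D)=0$ otherwise. For distinct $x,x'\in K$, formula \eqref{phi} gives
\begin{align}
\int_{r>1}|1_D(x)-\chi|\,d\sm&=2\sum_v\omega_v\int_1^\infty(1-\phi_v(|x|_v/r))\frac{dr}r\ll1+h(x),\label{big}\\
\int_{r\le1}1_D(x)1_D(x')\,d\sm&\le h\left(\frac1{x-x'}\right)+\log2\ll1+h(x)+h(x').\label{little}
\end{align}
These bounds make the next two integrals absolutely convergent. Rescaling $r$ in \eqref{phi}, we find that
\begin{equation}\label{local}
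\int(1_D(x)1_D(x')-\chi)\,d\sm_v=c_v-\log|x-x'|_v,
\end{equation}
where $c_v=0$ for finite $v$, and $c_v$ is an absolute constant $c_0$ for infinite $v$. The product formula thus becomes
\begin{equation}\label{PF}
\int(1_D(x)1_D(x')-\chi)\,d\sm=c_0\qquad(x\neq x').
\end{equation}

Inside integrals we abbreviate $\mu(D)$ to $\mu$, and similarly for other measures. If $\la$ is the uniform probability measure on a $k$-element subset of $K$, put $\la^{(2)}=\la^2-\la/k\ge0$. This is the probability that two independent samples are distinct and both lie in $D$. Summing \eqref{PF} over pairs of distinct points gives
\begin{equation}\label{PF2}
\int\left(\la^{(2)}-\Bigl(1-\frac1k\Bigr)\chi\right)d\sm=\Bigl(1-\frac1k\Bigr)c_0.
\end{equation}

Lemma \ref{lem:spread} has the following consequences for discs.

\begin{lemma}\label{lem:discbounds}
We have
\begin{align}
\int_{r\le1}\nu\min\{\mu,\nu\}^\theta\,d\sm&\ll H,\label{zeros}\\
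\int_{\chi=1}(1-\mu)^\theta\,d\sm&\ll H.\label{poles2}
\end{align}
\end{lemma}

\begin{proof}
If $s,y\in D$, then $\log|y-s|_v\le\log r+\ell_v$. Apply \eqref{wdef} with $Y'=Y\cap D$ and $X'=\{x\in X_s:\log|x|_v\le u\}$, and then \eqref{w2} with $S'=S\cap D$. We obtain
$$\nu\min\{\mu,\nu\}^\theta\le2e\,\E_s\,1_D(s)\,\PP(V-u-\ell_v\le\log r).$$
By \eqref{phi} with $x=x'=s$, the integral of the right-hand side over $r\le1$ equals $2e\langle\E(u-V+\ell_v)_+\rangle$. This is $O(H)$ by \eqref{spread}, which proves \eqref{zeros}.

At a finite place, the discs with $\chi=1$ are the sets $\{|x|_v\le r\}$ with $r>1$. Their contribution to \eqref{poles2} is the corresponding term of \eqref{poles}. At an infinite place, let $t$ be the distance from $0$ to the boundary of $D$. Then $1-\mu(D)\le\mu(|y|_v>t)$. The discs with $\chi=1$ and this distance in $[t,t+dt]$ have measure
$$dt\int_{\max\{1,t\}}^\infty\frac{2(r-t)}{r^3}\,dr\le\frac{2\,dt}{\max\{1,t\}}.$$
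So \eqref{poles2} follows from \eqref{poles}.
\end{proof}

\subsection{Discs of small mass}

For $2/n\le\eta<1$, let $\cD_\eta$ be the set of discs with $r\le1$ and $\mu(D)<\eta$. If $\mu\ge\eta$, then $\mu^{(2)}\ge\eta^2/2$. Hence \eqref{little} implies that
\begin{equation}\label{heavy}
\sm\{D:r\le1,\ \mu(D)\ge\eta\}\ll H/\eta^2.
\end{equation}

\begin{lemma}\label{lem:light}
For $2/n\le\eta<1$,
$$\int_{\cD_\eta}(\mu^{(2)}+\mu\nu)\,d\sm\ll\left(\eta^{1-\theta}+\frac1{M\eta^2}\right)H.$$
\end{lemma}

\begin{proof}
Add the identities \eqref{PF2} for $\mu$ and $\nu$. Subtract twice the average of \eqref{PF} over $Y\times S$, which is allowed since $Y$ and $S$ are disjoint. This gives
$$\int\left((\mu-\nu)^2-\frac{\mu+\nu-2\chi}n\right)d\sm=-\frac{2c_0}n.$$
By \eqref{big} and \eqref{heavy}, the part of this integral outside $\cD_\eta$ is at least $-O(H/(n\eta^2))$. Since $n\ge M$,
\begin{equation}\label{lightsum}
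\int_{\cD_\eta}(\mu^{(2)}+\nu^{(2)}-2\mu\nu)\,d\sm\le O\left(\frac H{M\eta^2}\right).
\end{equation}

We claim that on $\cD_\eta$,
\begin{equation}\label{pointwise}
\mu\nu\le\tfrac14\mu^{(2)}+2\eta^{1-\theta}\nu\min\{\mu,\nu\}^\theta.
\end{equation}
This is clear if $\mu\le\nu$ or $\nu=0$. If $\mu>\nu>0$, then $\mu\ge2/n$, because $|Y|=|S|=n$. In that case $\mu^{(2)}\ge\mu^2/2$, and \eqref{pointwise} follows from $\mu\nu\le\mu^2/8+2\nu^2$.

Inserting \eqref{pointwise} into \eqref{lightsum} and using \eqref{zeros} gives the required bound for the integral of $\mu^{(2)}$. The bound for $\mu\nu$ then follows from \eqref{pointwise} and \eqref{zeros}.
\end{proof}

\subsection{The fibres are equidistributed}

Choose $s\in S$ uniformly at random. Then choose $x\in X_s$ and $y\in Y$ uniformly and independently, and put $z=x(y-s)$. Given $(s,z)$, the element $y$ is uniformly distributed on the fibre
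$$\{y\in Y:z/(y-s)\in X_s\}.$$
Let $k$ be the size of this fibre, and let $\la$ be the uniform probability measure on it. Then $\E(\la\mid s)=\mu$. By \eqref{rhos},
\begin{equation}\label{fibre}
\frac1n\le\E\frac1k=\E_s\frac{|Z_s|}{n|X_s|}\le\frac eM.
\end{equation}
Put $\Var(D)=\E(\la(D)-\mu(D))^2$.

\begin{lemma}\label{lem:var}
For $2/n\le\eta<1$,
$$\int_{D\notin\cD_\eta}\Var(D)\,d\sm\ll\left(\eta^{1-\theta}+\frac{M^{\theta-1}}{\eta^2}\right)H.$$
\end{lemma}

\begin{proof}
Average \eqref{PF2} over the fibres, and subtract the same identity for $\mu$. We obtain
$$\int\left(\Var(D)-\E\frac{1_D(y)-\chi}k+\frac{\mu-\chi}n\right)d\sm=c_0\left(\frac1n-\E\frac1k\right)=O\left(\frac1M\right).$$
We bound the integrand from below in three regions.

On $\cD_\eta$ it equals $\E\la^{(2)}-\mu^{(2)}\ge-\mu^{(2)}$, and Lemma \ref{lem:light} applies.

On the other discs with $r\le1$, it is at least $\Var(D)-e/M$ by \eqref{fibre}. These discs have measure $O(H/\eta^2)$ by \eqref{heavy}.

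For $r>1$, it is at least $\Var(D)-2\E(|1_D(y)-\chi|/k)$, because $k\le n$. By \eqref{big}, the subtracted term has integral $O(\E((1+h(y))/k))$. Finally, by \eqref{fibre} and \eqref{poles},
$$\E\frac{h(y)}k\le\sum_v\omega_v\int_0^\infty\min\left\{\frac eM,\ \mu(\log|y|_v>\tau)\right\}d\tau\ll M^{\theta-1}H.$$
Combining the three regions proves the lemma.
\end{proof}

\subsection{Concluding the proof}

With $s,x,y,z$ as above, put $L=\log|y-s|_v$ and $U=\log|x|_v$, and define
$$\Gamma=\sum_v\omega_v\,\E\bigl|\E(L\mid s,z)-\E(L\mid s)\bigr|.$$
We first show that $\Gamma\gg H$, and then that $\Gamma/H$ is small.

Fix $s$ and $v$. Then $U$ and $L$ are independent, and $\log|z|_v=U+L$. Let $(U',L')$ be an independent copy of $(U,L)$. Put $a=\E|L-L'|$ and $b=\E|U-u|$.

By Markov's inequality, $|U-u|\le2b$ with probability at least $1/2$. For $t>0$, this range can be covered by at most $1+4b/t$ half-open intervals of length $t$. The Cauchy--Schwarz inequality then gives
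$$\PP(|U-U'|<t)\ge\frac t{4(t+4b)}.$$
As $U-U'$ is symmetric, we have $\E\sgn(t+U-U')\ge\PP(|U-U'|<t)$. Condition on $L-L'$, and apply Jensen's inequality to the convex function $t^2/(t+4b)$. This gives
$$\E\bigl[\sgn(U+L-U'-L')(L-L')\bigr]\ge\frac{a^2}{4(a+4b)},$$
where the right-hand side is read as $0$ if $a=0$.

By symmetry, the left-hand side equals $2\E[\psi\cdot(L-\E L)]$, where $\psi$ is a function of $U+L$ with $|\psi|\le1$. Since $U+L$ is determined by $z$, this is at most $2\E|\E(L\mid z)-\E L|$.

Now $\langle a\rangle=2\sigma\gg H$ by Lemma \ref{lem:H}, and $\langle b\rangle\ll H$ by \eqref{spread}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Glow}
\Gamma\ge\frac18\left\langle\frac{a^2}{a+4b}\right\rangle\ge\frac{\langle a\rangle^2}{8(\langle a\rangle+4\langle b\rangle)}\gg H.
\end{equation}

For the upper bound, \eqref{local} gives
$$\E(L\mid s,z)-\E(L\mid s)=-\int1_D(s)(\la-\mu)\,d\sm_v.$$
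Hence $\Gamma\le\int G\,d\sm$, where $G(D)=\E[1_D(s)|\la(D)-\mu(D)|]$. Since $\E(\la\mid s)=\mu$,
$$G\le\min\bigl\{2\mu\nu,\ 2(1-\mu),\ \sqrt{\nu\Var(D)}\bigr\}.$$

Let $2/M\le\eta_0\le\eta<1$. On $\cD_\eta$, use $G\le2\mu\nu$ and Lemma \ref{lem:light}. On the discs with $\chi=1$ and $1-\mu<\eta$, use $G\le2\eta^{1-\theta}(1-\mu)^\theta$ and \eqref{poles2}.

Each remaining disc is of one of three kinds: $r\le1$ and $\mu\ge\eta$; or $\chi=1$ and $1-\mu\ge\eta$; or $r>1$ and $\chi=0$. By \eqref{heavy} and \eqref{big}, the integral of $\nu$ over these discs is $O(H/\eta^2)$. None of them lies in $\cD_{\eta_0}$, so we may apply the Cauchy--Schwarz inequality and Lemma \ref{lem:var} with parameter $\eta_0$. Altogether,
$$\frac\Gamma H\ll\eta^{1-\theta}+\frac1{M\eta^2}+\frac1\eta\left(\eta_0^{1-\theta}+\frac{M^{\theta-1}}{\eta_0^2}\right)^{1/2}.$$
Choose $\eta$ small, then $\eta_0$ small in terms of $\eta$, and then $M$ large, all depending only on $\theta$. This contradicts \eqref{Glow}, and Theorem \ref{thm:shift} follows. \qed

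\end{document}
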